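\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\def\ux{{\underline x}}
\def\uy{{\underline y}}
\def\hf{{\hat f}}
\def\hI{{\hat I}}
\def\N{{\mathbb N}}
\def\cW{{\mathcal W}}
\DeclareMathOperator{\Intt}{Int}

\numberwithin{equation}{section}

\begin{document}

\title[Solitary or terminal]{Solitary or terminal: the typical point of a
tent map inverse limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the critical orbit of a core tent map $f_s$ is dense, the topologically
typical point of its inverse limit is known to be solitary or terminal. We
decide between the two for every such slope, by a necessary and sufficient
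condition on the critical orbit. The typical point is solitary for almost
every~$s$, but it is the endpoint of a dense ray for a set of slopes of
Hausdorff dimension one. It lies in no decomposable continuum exactly when the
cutting values of $f_s$ are dense. We also show, for all~$s$, that the points
whose path components are not bi-dense lines meet each fiber in a set of
Hausdorff dimension zero, and are null for every ergodic measure of positive
entropy.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_s(x)=1-s|x|$ be the tent map of slope $s\in(\sqrt2,2]$, with critical
point $c=0$, restricted to its core $I_s=[1-s,1]$. The path components of its
inverse limit $\hI_s$ are points or injective images of intervals. Boyland, de
Carvalho and Hall~\cite{BCH} studied which of these are the common ones. They
call a point \emph{globally leaf regular} if its path component is a line which
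is dense in both directions, and they prove that such points have full measure
for the measure induced by the absolutely continuous invariant measure
of~$f_s$. If the critical orbit is not dense, these points are also
\emph{typical}, a word which here always refers to a dense $G_\delta$ set. If
the critical orbit is dense, as it is for almost every slope~\cite{BM}, they
show that the typical point is either \emph{solitary} (it lies in no arc) or
\emph{terminal} (it is an endpoint of a non-trivial path component). Which of
the two occurs is left open in \cite[Remark~5.4]{BCH}. The question is raised
again by Alvin, Anu\v{s}i\'c, Bruin and \v{C}in\v{c}~\cite{AABC}, who show that
both kinds of point are dense in the self-similar inverse limits of Barge,
Brucks and Diamond~\cite{BBD}.

In this paper we answer the question for every slope. The point $f_s^n(c)$,
$n\ge1$, is a \emph{cutting value} if $f_s^n$ maps some interval with endpoint
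$c$ homeomorphically onto $[f_s^n(c),c]$. (Endpoints of intervals are written
in either order.) We say that $f_s$ has \emph{dense loops} if there are
$\delta>0$ and an open interval $U\subseteq I_s$ with the following property:
whenever $j\ge0$ and $U'\subseteq I_s$ is an open interval with
$f_s^j(U')\subseteq U$, there are $m\ge j$, a cutting value $v$, and a point
$z\in[c,v]$ such that
\begin{equation}\label{denseloops}
 f_s^{m-j}(z)\in U',\qquad |f_s^m([c,z])|>\delta,\qquad f_s^m([c,v])\ne I_s .
\end{equation}

\begin{theorem}\label{main}
Let $s\in(\sqrt2,2]$.
\begin{enumerate}[(a)]
\item The set of points which are not globally leaf regular meets every fiber
of the projection $\pi_0\colon\hI_s\to I_s$ in a set of Hausdorff dimension
zero. It is null for the measure induced on $\hI_s$ by any ergodic
$f_s$-invariant probability measure of positive entropy.

\item Suppose that the critical orbit is dense. If $f_s$ has dense loops, then
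the typical point of $\hI_s$ is solitary. If it does not, then the typical
point is terminal, and its path component is a dense ray which coincides with
its composant.

\item Suppose that the critical orbit is dense. If the cutting values are dense
in $I_s$, then the typical point lies in no decomposable continuum, and in
particular is solitary. If they are not, then every point lies in a
decomposable continuum.

\item The slopes with dense critical orbit thus fall into three classes:
\begin{enumerate}[(i)]
\item those with dense cutting values;
\item those with dense loops but without dense cutting values;
\item those without dense loops.
\end{enumerate}
Class (i) is a dense $G_\delta$ set of full Lebesgue measure. Classes (ii) and
(iii) each have Hausdorff dimension one in every subinterval of $(\sqrt2,2)$.
\end{enumerate}
\end{theorem}

Both answers therefore occur. The appendix of~\cite{AABC} identifies class~(i)
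with the set of parameters in~\cite{BBD}, and shows that it does not exhaust
the slopes with dense critical orbit. One might hope that class~(i) is exactly
where solitary points are typical, but class~(ii) shows that this is false.

Parts (b) and (c) rest on the notion of a \emph{loop} of a point, a fold which
every sufficiently large continuum through the point has to follow. Loops also
characterize individual solitary points (Theorem~\ref{pointwise}), which bears
on Problem~9 of~\cite{AABC}. Our analysis of a continuum through the long and
short sides of its critical projections is taken from Brucks and
Bruin~\cite{BB}, and Corollary~\ref{nosolitary} is essentially a case of their
Theorem~1. The full measure statement in~(d) is close to the results of
\cite{BM,BBu,Btyp} and is proved by their methods. The entropy statement in~(a)
is an analog of Hofbauer's theorem that the non-Markov part of a piecewise
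monotone map carries no entropy~\cite{Hof}, and the counting argument follows
his idea.

\section{Basic topology and notation}

We drop the subscript $s$ when the slope is fixed, and write $c_n=f^n(c)$, so
that $I=[c_2,c_1]$. The inverse $g(y)=(1-y)/s$ of the right branch of $f$ is an
orientation-reversing contraction of $I$, with fixed point $p=1/(1+s)$.

Points of $\hI$ are sequences $\ux=\langle x_0,x_1,\dots\rangle$ with
$f(x_{n+1})=x_n$, and $d(\ux,\uy)=\sum 2^{-n}|x_n-y_n|$. We write
$\pi_n(\ux)=x_n$, $K_n=\pi_n(K)$, and
$\hf(\ux)=\langle f(x_0),x_0,x_1,\dots\rangle$. A non-empty open set contains,
for each large $n$, a set $\pi_n^{-1}(U)$ with $U$ an open interval. Closed
sets satisfy $A\subseteq B$ as soon as $A_n\subseteq B_n$ for infinitely
many~$n$.

\begin{convention}
Intervals and continua have more than one point, although we allow the notation
$[a,a]$. Arcs are compact, and a \emph{ray} is a continuous injective image of
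$[0,\infty)$. The \emph{composant} of a point is the union of the proper
subcontinua of $\hI$ which contain it. Composants are dense; for this and other
general facts about continua see~\cite{Nad}.
\end{convention}

\begin{lemma}\label{expand}
There are $C>0$ and $\gamma>1$ such that the following hold for every closed
interval $J\subseteq I$ and every $n\ge0$.
\begin{enumerate}[(a)]
\item If $f^n(J)\ne I$ then $|J|\le C\gamma^{-n}|f^n(J)|$. In particular,
$f^n(J)=I$ for all large~$n$.
\item $f^n$ maps some subinterval of $J$ homeomorphically onto $f^n(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The longer of the (at most two) pieces into which $c$ cuts $J$ is mapped
homeomorphically onto $f(J)$. This gives (b) by induction. If $J$ and $f(J)$
both contain $c$ then $f^2(J)=I$, and otherwise $|f^2(J)|\ge s^2|J|/2$. This
gives (a) with $\gamma=s/\sqrt2$.
\end{proof}

\begin{definition}[Flat arc]
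A continuum $K$ is a \emph{flat arc} if $c\in\Intt K_n$ for only finitely
many~$n$. In this case $\pi_n\colon K\to K_n$ is a homeomorphism for large~$n$.
\end{definition}

Thus $\ux$ lies in a flat arc if some interval containing some $x_m$ can be
pulled back homeomorphically along $x_{m+1},x_{m+2},\dots$. The next lemma is
from~\cite{BBD}.

\begin{lemma}\label{nested}
If $K$ is a continuum with $c\in K_n$ for infinitely many $n$, then any two
continua containing $K$ are nested. Consequently, a point of an arc which is
not one of its endpoints lies in a flat arc.
\end{lemma}

\begin{proof}
If $A,B\supseteq K$ and $c\in K_n$, then $A_{n-1}$ and $B_{n-1}$ both contain
the endpoint $c_1$ of $I$, and so are nested. One of the two inclusions occurs
infinitely often. For the last statement, apply this to a subarc $K$ which
misses both endpoints of the given arc.
\end{proof}

\section{Loops}

From now until Section~\ref{measure} we assume that $c$ is not periodic.

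\subsection{Cutting values}\label{cutting}

We recall some standard facts; see \cite{HK,Bcomb,BBbook}. The times $n$ for
which $f^n$ maps an interval with endpoint $c$ homeomorphically onto $[c_n,c]$
are the \emph{cutting times} $1=S_0<S_1<\cdots$. Write
\[
 v_k=c_{S_k},\qquad d_k=|v_k|,\qquad \zeta_k=s^{-S_k}d_k,\qquad \zeta_{-1}=1 .
\]
Then $f^{S_k}$ maps $[c,\zeta_k]$ homeomorphically onto $[v_k,c]$, and
$\zeta_k$ decreases to~$0$. The \emph{kneading map} $Q$ is defined by
$S_k-S_{k-1}=S_{Q(k)}$ and $Q(0)=0$. For $k\ge1$ the interval
$H_k=[v_k,v_{Q(k)}]$ has $c$ in its interior. For $k\ge0$:
\begin{enumerate}
\item[(K1)] $\zeta_{Q(k+1)}<d_k\le\zeta_{Q(k+1)-1}$.
\item[(K2)] $f^{S_{Q(k+1)}}$ maps $[c,v_k]$ homeomorphically onto $H_{k+1}$.
The earlier images $f^i([c,v_k])=[c_i,c_{S_k+i}]$, $0<i<S_{Q(k+1)}$, miss~$c$.
\end{enumerate}
In particular, the cutting times up to $n$ and the signs of $c_1,\dots,c_n$
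determine each other.

\subsection{The loops of a point}

\begin{definition}[Loop, span, range]
A \emph{loop} of $\ux\in\hI$ \emph{at time} $m\ge0$ is a pair $(m,k)$ with
$|x_{m+S_k}|\le\zeta_k$. This implies that $x_m\in[c,v_k]$. The \emph{span} of
the loop is $f^m([c,x_m])$, and its \emph{range} is $f^m([c,v_k])$. The span
contains $x_0$ and is contained in the range.
\end{definition}

\begin{lemma}\label{force}
Let $(m,k)$ be a loop of $\ux$, and let $K$ be a continuum containing~$\ux$.
Then $K_m\subseteq[c,v_k]$ or $c\in K_m$. In the first case $K_0$ is contained
in the range, and in the second $K_0$ contains the span.
\end{lemma}

\begin{proof}
The interval $K_{m+S_k}$ either lies in $[-\zeta_k,\zeta_k]$ or contains one of
the points $\pm\zeta_k$, which $f^{S_k}$ sends to~$c$.
\end{proof}

\begin{lemma}\label{ends}
If the range of a loop has $c$ in its interior, then both of its endpoints are
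cutting values.
\end{lemma}

\begin{proof}
By Lemma~\ref{expand}~(b), $f^m$ maps some $J\subseteq[c,v_k]$ homeomorphically
onto the range. Let $y$ be an endpoint of~$J$. If $y=v_k$, pull $J$ back into
$[c,\zeta_k]$ by $f^{S_k}$. Otherwise $y$ is $c$ or a local extremum of $f^m$,
so that $f^i(y)=c$ for some $i<m$, and we take $f^i(J)$. Either way we obtain
an interval with endpoint $c$ which an iterate of $f$ maps homeomorphically
onto the range, sending $c$ to $f^m(y)$.
\end{proof}

\begin{lemma}\label{arcloops}
Let $\sigma\colon[0,2]\to\hI$ be an embedding with $\sigma(0)=\ux$, let
$A=\sigma([0,1])$, and let $\delta>0$. There are only finitely many times at
which $\ux$ has a loop whose span is longer than $\delta$ and whose range does
not contain~$A_0$.
\end{lemma}

\begin{proof}
Choose $b\in(0,1)$ so that $B=\sigma([0,b])$ has $|B_0|<\delta$. At each such
time $m$, Lemma~\ref{force} gives $c\in A_m\setminus B_m$, so that
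$c\in\pi_m(\sigma([b,1]))$. If this happened infinitely often, then
$\sigma([0,1])$ and $\sigma([b,2])$ would be nested by Lemma~\ref{nested}.
\end{proof}

\subsection{The loops in a continuum}

Let $\ux$ be a point which lies in no flat arc, and let $K$ be a continuum
containing~$\ux$. There are infinitely many times $m_0<m_1<\cdots$ at which
$c\in\Intt K_m$. Following~\cite{BB}, cut $K_{m_i}$ at $c$ into closed
intervals $M_i$ and $L_i$ with $|M_i|\ge|L_i|$. The map $f^{m_{i+1}-m_i}$ is
monotone on each of $M_{i+1}$ and $L_{i+1}$, and sends $M_{i+1}$ onto
$K_{m_i}$. Therefore $m_{i+1}-m_i$ is a cutting time $S_{k_i}$, the point
$v_{k_i}$ is an endpoint of $K_{m_i}$, and
\begin{equation}\label{step}
 f^{S_{k_i}}\colon[c,x_{m_{i+1}}]\to[v_{k_i},x_{m_i}]
 \quad\text{is a homeomorphism.}
\end{equation}
It follows that $(m_i,k_i)$ is a loop of $\ux$ exactly when
$x_{m_i}\in[c,v_{k_i}]$. We call these loops the \emph{$K$-loops} of~$\ux$.
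Their ranges are contained in~$K_0$.

\begin{lemma}\label{structure}
Let $\ux$ and $K$ be as above.
\begin{enumerate}[(a)]
\item There are infinitely many $K$-loops.
\item If the lengths of their spans tend to $0$, then $K$ is an arc.
\item If their spans all lie in one closed proper subinterval $J$ of $K_0$,
then $K$ is decomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(m_i,k_i)$ is not a loop, then $[c,x_{m_i}]$ is a non-trivial subinterval
of $[v_{k_i},x_{m_i}]$. If this held for all large $i$, then by \eqref{step}
some $[c,x_{m_i}]$ could be pulled back homeomorphically along~$\ux$, giving a
flat arc through~$\ux$. This proves (a).

Write $W_i=f^{m_i}([c,x_{m_i}])$. By \eqref{step},
$W_{i+1}=f^{m_i}([v_{k_i},x_{m_i}])$. Thus $W_i\subseteq W_{i+1}$ whenever
$(m_i,k_i)$ is not a loop, and so \emph{every} $W_i$ is contained in the span
of a $K$-loop at a time $\ge m_i$. Moreover, the convex hull $E_i$ of
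$\{c,v_{k_i},x_{m_i}\}$ satisfies
\[
 f^{m_i}(E_i)=W_i\cup W_{i+1}.
\]
Under the hypothesis of either (b) or (c), this is a proper subset of $K_0$ for
all $i$ beyond some $i_0\ge1$. Since $f^{m_i}(M_i)=K_0$, it follows that
\begin{equation}\label{short}
 L_i=[c,v_{k_i}]\subseteq E_i\qquad(i\ge i_0).
\end{equation}

Let $A^i=\{\uy\in K: y_{m_l}\in M_l\text{ for all }l\ge i\}$. The projection
$\pi_{m_i}$ maps $A^i$ homeomorphically onto $M_i$, and $A^{i+1}$
homeomorphically onto $K_{m_i}$. If $i\ge i_0$ and $\uy\in K\setminus A^i$,
then $y_{m_l}\in E_l$ for some $l\ge i$, by \eqref{short}.

In case (c) this shows that the arc $A^{i_0}$ contains the non-empty open
subset $K\setminus\pi_0^{-1}(J)$ of~$K$. Hence $K$ is decomposable.

In case (b), let $a^i$ be the endpoint of $A^i$ with $\pi_{m_i}(a^i)=c$. Since
$\pi_{m_i}(a^{i+1})=v_{k_i}$, \eqref{short} says that for $i\ge i_0$ the arc
$A^{i+1}$ is obtained from $A^i$ by adding an arc from $a^i$ to $a^{i+1}$. So
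$\bigcup A^i$ is a ray. By Lemma~\ref{expand}~(a), if $i$ is large and
$\uy\in K\setminus A^i$, then
\[
 |y_j-x_j|\le C\sup_{l\ge i}|W_l\cup W_{l+1}|\qquad(j\le m_i).
\]
The sets $K\setminus A^i$ therefore shrink to $\ux$, which does not lie on the
ray because the $A^i$ are flat. Hence $K$ consists of a ray together with a
further point to which it converges, and is an arc.
\end{proof}

\begin{theorem}\label{pointwise}
A point $\ux$ is solitary if and only if for every $\epsilon>0$ there is
$\delta>0$ such that, at arbitrarily large times, $\ux$ has loops with span
longer than $\delta$ and range shorter than~$\epsilon$.
\end{theorem}

\begin{proof}
If $\ux$ is solitary, apply Lemma~\ref{structure}~(b) to a continuum
$K\ni\ux$ with $|K_0|<\epsilon$. If $\ux$ lies in an arc, apply
Lemma~\ref{arcloops} and take $\epsilon=|A_0|$.
\end{proof}

\begin{corollary}\label{nosolitary}
If $\inf_k|H_k|>0$, then $\hI$ has no solitary points.
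\end{corollary}

\begin{proof}
Let $\ux$ lie in no flat arc, and take a continuum $K\ni\ux$ with $K_0\ne I$,
so that $|K_n|\to0$. The monotone image $f^{S_{k_i}}([c,v_{k_{i+1}}])$ lies in
$K_{m_i}$ and contains $v_{k_i}$. If it contains $c$, then it equals
$H_{k_{i+1}+1}$ by (K2), which is impossible for large~$i$. So it lies in
$[c,v_{k_i}]$ for all $i$ beyond some $i_0$, and by Lemma~\ref{structure}~(a)
each of these $(m_i,k_i)$ is a loop.

The homeomorphic images $f^{m_i-m_{i_0}}([c,v_{k_i}])$ thus form a decreasing
sequence of intervals containing $x_{m_{i_0}}$. Their intersection can be
pulled back homeomorphically along $\ux$, and so is a single point. By
Lemma~\ref{structure}~(b), $K$ is an arc.
\end{proof}

\section{Typical in topology}

\subsection{Typical loops}

For $0\le\delta<\epsilon\le|I|$, let $X(\delta,\epsilon)$ be the set of points
which have, at arbitrarily large times, loops with span longer than $\delta$
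and range shorter than~$\epsilon$.

\begin{lemma}\label{residual}
Let $U\subseteq I$ be an open interval. Suppose that, whenever $j\ge0$ and $U'$
is an open interval with $f^j(U')\subseteq U$, there are $m\ge j$, $k\ge0$ and
$z\in[c,v_k]$ with
\begin{equation}\label{hyp}
 f^{m-j}(z)\in U',\qquad |f^m([c,z])|>\delta,\qquad |f^m([c,v_k])|<\epsilon .
\end{equation}
Then $X(\delta,\epsilon)$ is residual in $\pi_0^{-1}(U)$.
\end{lemma}

\begin{proof}
Let $O_M$ be the open set of points having a loop $(m,k)$ with $m\ge M$,
$|x_{m+S_k}|<\zeta_k$, span longer than $\delta$, and range shorter
than~$\epsilon$. A non-empty open subset of $\pi_0^{-1}(U)$ contains some
$\pi_j^{-1}(U')$ with $j\ge M$. Take $m,k,z$ as in \eqref{hyp}, noting that
$z\ne c$, and take $y\in[0,\zeta_k)$ with $f^{S_k}(y)=z$. Any $\ux$ with
$x_{m+S_k}=y$ belongs to $O_M\cap\pi_j^{-1}(U')$. So $O_M$ is dense in
$\pi_0^{-1}(U)$, and $\bigcap_M O_M\subseteq X(\delta,\epsilon)$.
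\end{proof}

\begin{lemma}\label{notflat}
If the critical orbit is dense, then the typical point lies in no flat arc.
\end{lemma}

\begin{proof}
We first show that $\inf d_k=0$. Suppose that $d_k\ge\rho>0$ for all~$k$.
Choose $l$ with $\zeta_l<\rho$, then $n$ with $c_n\in(0,\zeta_l)$ and
$s^{S_l}(\zeta_l-c_n)<\rho$, and then $k$ with $S_k<n\le S_{k+1}$. By (K2),
$f^n$ maps $[c,\zeta_k]$ homeomorphically onto an interval of length at least
$\rho$ with endpoint~$c_n$. This interval contains $c$ or $\zeta_l$.
Accordingly, $c_n$ or $c_{n+S_l}$ is a cutting value of modulus less
than~$\rho$, a contradiction.

Now \eqref{hyp} can be satisfied for $U=\Intt I$, $\delta=0$ and any
$\epsilon$: choose $m$ with $c_{m-j}\in U'$, and then $z=v_k$ close enough
to~$c$. So the typical $\ux$ lies in every $X(0,\epsilon)$. By
Lemma~\ref{force}, every continuum $K\ni\ux$ then has $c\in K_m$ for infinitely
many~$m$. A flat arc does not have this property, since each of its two
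endpoints has at most one coordinate equal to~$c$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}~(b)}

Suppose that $f$ has dense loops. By Lemma~\ref{residual}, some
$X=X(\delta,|I|)$ with $\delta>0$ is residual in an open set $\pi_0^{-1}(U)$.
Since $\hf$ is transitive, the forward orbit of the typical $\ux$ enters
$\pi_0^{-1}(U)$ infinitely often, while avoiding the meager set
$\pi_0^{-1}(U)\setminus X$. Suppose that $\sigma\colon[0,2]\to\hI$ is an
embedding with $\sigma(0)=\ux$. For all large $n$ we have
$\pi_0(\hf^n(\sigma([0,1])))=I$, so that $\hf^n(\ux)\notin X$ by
Lemma~\ref{arcloops}. This contradiction shows that $\ux$ is solitary.

Suppose now that $f$ does not have dense loops. We claim that $X(\delta,|I|)$
is nowhere dense for every $\delta>0$. If not, it is dense in some
$\pi_l^{-1}(U)$. Given $j$ and $U'$ with $f^j(U')\subseteq U$, pick
$\ux\in X(\delta,|I|)\cap\pi_{l+j}^{-1}(U')$, and one of its defining loops
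$(m+l,k)$ with $m\ge j$. Then $z=x_{m+l}$ and $v=v_k$ satisfy
\eqref{denseloops} with $\delta s^{-l}$ in place of~$\delta$. So $f$ has dense
loops, and the claim is proved.

By the claim and Lemma~\ref{notflat}, the typical $\ux$ lies in no flat arc,
and its $\hf$-orbit misses $X(\delta,|I|)$ for every $\delta>0$. Let
$K\ni\ux$ be a proper subcontinuum, and choose $j$ with $K_j\ne I$.
Lemma~\ref{structure}~(b), applied to $\hf^{-j}(\ux)\in\hf^{-j}(K)$, shows that
$K$ is an arc. By Lemma~\ref{nested}, $\ux$ is one of its endpoints. Since
$\hI$ is not an arc, the path component of $\ux$ is therefore its composant,
which is dense. Being an injective image of an interval
\cite[Theorem~2.3]{BCH}, it is a ray starting at~$\ux$. \qed

\subsection{Proof of Theorem~\ref{main}~(c)}

Suppose that the cutting values are dense. We verify \eqref{hyp} for
$U=\Intt I$ and any $0<\delta<\epsilon<|I|$. We are free to replace $(j,U')$ by
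$(j+i,g^i(U'))$ with $i$ large, and so may assume that some $u\in U'$ has $u>0$
and $f^j([u,1])=I$. As $t$ runs from $u$ to $1$, the length of $f^j([u,t])$
runs continuously from $0$ to $|I|$. Hence there is a cutting value $v_l>u$
with $\delta<|f^j([u,v_l])|<\epsilon$. Let $z\in(0,\zeta_l)$ satisfy
$f^{S_l}(z)=u$, and let $m=j+S_l$. Then $f^m([c,z])=f^j([u,v_l])$, and
\eqref{hyp} holds for any cutting value $v_k>z$ close enough to~$z$.

The orbit of the typical $\ux$ therefore lies in all of these sets
$X(\delta,\epsilon)$. Suppose that $K=A\cup B$, where $A$, $B$ and $K$ are
continua and $\ux\in A\ne K$. After applying a power of $\hf$ we can choose
$|A_0|<\delta<\epsilon<|K_0|$. Let $(m,k)$, with $m\ge1$, be a loop of $\ux$
with span longer than $\delta$ and range shorter than~$\epsilon$. By
Lemma~\ref{force}, $A_m\subseteq[c,v_k]\setminus\{c\}$ and $c\in K_m$. Since
$K_0$ is longer than the range, $K_m$ also contains a point $y$ with
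$|y|>d_k$. Both $c$ and $y$ must belong to $B_m$, so that
\[
 A_{m-1}\subseteq f([c,v_k])\subseteq f([c,y])\subseteq B_{m-1}.
\]
This holds for infinitely many $m$. Hence $A\subseteq B=K$, and $K$ is
indecomposable.

Conversely, suppose that an open interval $T\subseteq I\setminus\{c\}$ contains
no cutting value. Arcs are decomposable, so we need only consider a point $\ux$
which lies in no flat arc. Its coordinates are not all non-negative, since
otherwise $x_n\in g^n(I)$ for all $n$, which defines a flat arc. They are not
all non-positive, since $s<2$ and so the left branch of $f$ has no fixed point
in~$I$. After applying a power of $\hf$, we may thus assume that $c$ separates
$x_0$ from~$T$. By growing continua continuously from $\{\ux\}$ to $\hI$, we
find a continuum $K\ni\ux$ for which $K_0$ has an endpoint in~$T$. The ranges
of the $K$-loops contain $x_0$ and lie in $K_0$, so they miss $T$ by
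Lemma~\ref{ends}. Hence $K$ is decomposable by Lemma~\ref{structure}~(c). \qed

\section{Typical slopes}

Write $c_n(s)=f_s^n(c)$. If $c_1,\dots,c_{n-1}$ are non-zero, let $\theta_n$ be
the sign of $(f^{n-1})'(c_1)$. Differentiating $c_{n+1}=1-s|c_n|$ gives
\begin{equation}\label{deriv}
 \frac{dc_n}{ds}=\theta_ns^{n-1}\sum_{i=1}^{n-1}\theta_ic_is^{-i}.
\end{equation}
The full sum $\tau=\sum_{i\ge1}\theta_ic_is^{-i}$ is positive
(compare~\cite{BM}). Indeed, the first three terms of $s^3\tau$ add up to
$3s^2-2s-1>2$. If $s\ge3/2$, the remainder has modulus at most $1/(s-1)\le2$.
If $s<3/2$, the fourth term is positive, and the remainder after it has modulus
at most $1/(s(s-1))<2$.

\begin{lemma}\label{ae}
The slopes with dense cutting values form a dense $G_\delta$ set of full
Lebesgue measure.
\end{lemma}

\begin{proof}
Let $T$ be an open interval with rational endpoints, and let $E$ be the set of
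slopes with no cutting value in~$T$. Apart from the countably many slopes with
periodic critical point, the complement of $E$ is open. So the set in the
statement is a $G_\delta$, and it is enough to show that it has full measure.
The critical orbit is dense for almost every slope~\cite{BM}. By the Lebesgue
density theorem, it therefore suffices to fix a slope $s$ with dense critical
orbit and $T\subseteq I_s\setminus\{c\}$, and to show that $s$ is not a density
point of~$E$.

If $Q(k)\to\infty$, then $\omega(c)$ is a Cantor set~\cite{Babs}. By (K1) there
is therefore a subsequence along which $v_k\to v\ne0$, and we consider only
these~$k$. Fix a closed interval $J$ strictly between $v/2$ and~$v$.

Let $J'\subseteq I$ be a closed interval with an endpoint in $T$ and with $c$
in its interior. By Lemma~\ref{expand}, an iterate of $f$ maps a subinterval of
$J$ homeomorphically onto~$I$. Pulling back $J'$ and $g(J')$ to this
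subinterval gives two homeomorphic preimages of $J'$ with opposite
orientations. Choosing the appropriate one and shrinking it slightly, we obtain
$[y',y]\subseteq\Intt J$ with $|y'|<|y|$, and $i\ge0$, such that
\[
 c\notin f^l([y',y])\ \ (l<i),\qquad c\in\Intt f^i([y',y]),\qquad f^i(y)\in T .
\]
These conditions persist when $y$ varies in a small interval $Y\subseteq J$ and
the slope varies slightly. Hence a slope near $s$ which has a cutting value
$c_n$ in $Y$ has the cutting value $c_{n+i}$ in~$T$.

Let $n=S_k$. Since $f([c,\zeta_k])=[1-d_ks^{1-n},1]$, the number
\begin{equation}\label{signs}
 f^{j-1}(1-u)=c_j-\theta_js^{j-1}u
\end{equation}
has the sign of $c_j$ whenever $1\le j\le n$ and $0\le u<d_ks^{1-n}$. Put
$h_k=\frac23d_ks^{1-n}/\tau$ and $P_k=[s-h_k,s]$. We claim that, for large $k$,
each of $c_1,\dots,c_n$ has constant sign on~$P_k$. For $j$ less than a large
constant $j_0$ this holds by continuity. Let $j_0\le j\le n$, and suppose that
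it holds for all smaller indices. The series in \eqref{deriv} has uniformly
small tails, and $nh_k\to0$. So, provided that $j_0$ and then $k$ are large,
\begin{equation}\label{distort}
 0.9\le\frac{dc_j/ds}{\theta_js^{j-1}\tau}\le1.1\quad\text{on }P_k,
\end{equation}
where the denominator is evaluated at the fixed slope~$s$. Thus for
$0\le h\le h_k$ the point $c_j(s-h)$ has the form \eqref{signs} with
$0\le u\le1.1\,\tau h_k<d_ks^{1-n}$. The claim follows by induction.

Consequently $n$ is a cutting time throughout $P_k$. By \eqref{distort}, $c_n$
maps $P_k$ with bounded distortion over $[0.4\,v_k,v_k]\supseteq Y$. A
proportion of $P_k$ which does not depend on $k$ therefore lies outside~$E$, as
required.
\end{proof}

\section{Exceptional slopes}

\subsection{Codes and admissible strings}

As in~\cite{Btyp}, we induce at the points $\zeta_b$. Define
$G\colon(0,1]\to(0,1]$ by
\[
 G(t)=|f^{S_b}(t)|=s^{S_b}(t-\zeta_b)\qquad\text{for }t\in(\zeta_b,\zeta_{b-1}].
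\]
The \emph{code} of $t$ is the sequence $(b_1,b_2,\dots)$ with
$G^{i-1}(t)\in(\zeta_{b_i},\zeta_{b_i-1}]$. The code of $d_k$ is
$(Q(k+1),Q(k+2),\dots)$, and smaller points have lexicographically larger
codes. The \emph{weight} of a finite string is the sum of $S_b$ over its
entries~$b$. Points whose codes begin with the same string of weight $\ell$ are
within $s^{-\ell}$ of each other.

\begin{definition}[Admissible string]
A string $\sigma=(b_0,\dots,b_l)$ is \emph{admissible} for $Q$ if, for every
$i<l$,
\[
 (b_{i+1},\dots,b_l)\succeq\bigl(Q(Q(b_i)+1),\dots,Q(Q(b_i)+l-i)\bigr)
\]
in the lexicographic order. It is \emph{strictly admissible} if all of these
inequalities are strict. We write $h(\sigma)=\max_i b_i+l+1$.
\end{definition}

The following properties are immediate, the last because $G\le d_{Q(b)}$ on
$(\zeta_b,\zeta_{b-1}]$.
\begin{enumerate}
\item[(A1)] Admissibility of $\sigma$ depends only on
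$Q(1),\dots,Q(h(\sigma))$. If $\sigma$ is admissible and $b$ exceeds all of
these values, then $(\sigma,b)$ is strictly admissible.
\item[(A2)] If $(\sigma,b)$ and $(b,\sigma')$ are strictly admissible, then so
is $(\sigma,b,\sigma')$.
\item[(A3)] If $w$ begins the code of some $t\le d_{Q(n)}$, then $(n,w)$ is
admissible.
\end{enumerate}

We use the following standard result. It combines Hofbauer's admissibility
condition and the renormalization criterion for kneading maps
\cite{HK,Bcomb,BBbook} with the fact that a non-renormalizable quadratic map
without a periodic attractor is conjugate to a tent map~\cite{MS}.

\begin{theorem}\label{realize}
The kneading map of a slope $s\in(\sqrt2,2)$ with non-periodic critical point
has the following properties for every $k\ge1$: $Q(k)<k$; the string
$(Q(1),\dots,Q(k))$ is admissible; and $Q(i)<k$ for some $i>k$. Conversely,
every unbounded $Q$ with $Q(0)=0$ and these properties is the kneading map of
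such a slope.
\end{theorem}

\subsection{Dense orbits and dense loops}

If $Q(k)=n$, then $v_k$ lies between $c$ and $v_{Q(n)}$. We consider two
conditions on these cutting values, depending on an integer $e\ge1$.
\begin{enumerate}
\item[(R1)] For every $n>e$, the closure of $\{d_k:Q(k)=n\}$ contains
$d_{Q(n)}$.
\item[(R2)] $Q$ omits the value $e$ and, for every $n>e$, the closure of
$\{d_k:Q(k)=n\}$ contains every $t\in(0,d_{Q(n)}]$ whose code omits~$e$.
\end{enumerate}
Clearly (R2) implies (R1).

\begin{lemma}\label{shadow}
Assume (R1). Let $Y\subseteq\Intt H_{e+1}$ be a closed interval, and let
$t\ge0$ be least with $c\in f^t(Y)$. Then there is $k>e$ such that $S_k>t$,
$f^t(Y)\subseteq\Intt H_k$, and $c_{S_k-t+i}$ is on the same side of $c$ as
$f^i(Y)$ for $0\le i<t$. Moreover, the critical orbit is dense.
\end{lemma}

\begin{proof}
For $t'\le t$, call $(t',k)$ \emph{good} if $k$ has the stated properties with
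$t'$ in place of~$t$. The pair $(0,e+1)$ is good. Let $(t',k)$ be good with
$t'<t$. Then $f^{t'}(Y)$ lies in $(c,v_k)$ or in $(c,v_{Q(k)})$. In the second
case, (R1) gives $k'$ with $Q(k')=k$ and $f^{t'}(Y)\subseteq(c,v_{k'})$. By
(K2),
\begin{equation}\label{copy}
 c_{S_{k'}-i}\text{ and }c_{S_k-i}\text{ have the same sign for }0<i<S_k,
\end{equation}
so that $(t',k')$ is good. We may therefore assume the first case. Then (K2)
shows that $t''=t'+S_{Q(k+1)}\le t$ and that $(t'',k+1)$ is good. After
finitely many steps we reach~$t$.

The point $c_{S_k-t}$ lies in the same interval of monotonicity of $f^t$
as~$Y$. Letting $Y$ shrink to a point whose orbit misses $c$, so that
$t\to\infty$, we see that the closure of the critical orbit contains $H_{e+1}$.
It is forward invariant, and hence is all of~$I$.
\end{proof}

\begin{lemma}\label{classii}
Assume (R2), and that $\zeta_{e-1}<p(1-2/s^2)$. Then $s$ belongs to class~(ii).
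\end{lemma}

\begin{proof}
The critical orbit is dense by Lemma~\ref{shadow}. The cutting values are not,
since no $d_k$ lies in $(\zeta_e,\zeta_{e-1}]$. It remains to show that $f$ has
dense loops.

The points $g^i(-p)=p-2p(-1/s)^i$ converge to $p$ from alternate sides, and
their forward orbits stay at distance at least $p(1-2/s^2)$ from~$c$. Let $V$
be the closed interval bounded by two consecutive ones. By
Lemma~\ref{expand}~(a) we can take $V\ne I$ so short that every interval mapped
into $V$ by an iterate of $f$ is shorter than~$\zeta_e$. Let $U$ be the open
middle third of $V$, and let $\delta=|V|/4$.

Let $f^j(U')\subseteq U$. We first find $j'\ge j$, a closed interval
$Y\subseteq\Intt H_{e+1}$ and $u\in\Intt Y$ with
\[
 f^{j'-j}(u)\in U',\qquad f^{j'}(Y)\subseteq V,\qquad
 f^{j'}(\partial Y)\subseteq\partial V .
\]
Start with a point of $U'$ and the component of $f^{-j}(V)$ containing it. If
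this component is $[c_2,y]$, pull it back to $[g(y),1]$. If the interval now
has the form $[y,1]$, pull it back to $[-g(y),g(y)]$. Both endpoints are then
mapped to $\partial V$. Finally, use Lemma~\ref{expand} to pull back
homeomorphically into $\Intt H_{e+1}$.

Let $t$ and $k$ be given by Lemma~\ref{shadow}. The endpoints of $Y$ have
finite orbits, and so are never mapped to~$c$. Thus $f^t(Y)=[y,y']$ with
$y\in(c,v_{Q(k)})$ and $y'\in(c,v_k)$. The codes of $|y|$ and $|y'|$ omit~$e$.
Indeed, each $G$-iterate of $|y|$ is $|f^i(y)|$ for some $i$ with
$c\in f^i([c,y])\subseteq f^{t+i}(Y)$. If $t+i\le j'$, then
$|f^i(y)|\le|f^{t+i}(Y)|<\zeta_e$. Otherwise $f^i(y)$ is on the orbit of
$\partial V$, and $|f^i(y)|>\zeta_{e-1}$. The same applies to~$y'$.

By (R2) there is $k'$ with $Q(k')=k$ and $v_{k'}$ as close to $y$ as we wish.
By (R2) again there is $k''$ with $Q(k'')=k'$ and $v_{k''}$ as close to $y'$ as
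we wish. Let $v=v_{k''-1}$ and $Y^*=f^{S_{k'}-t}([c,v])$. By (K2), $f^t$ maps
$Y^*$ homeomorphically onto $H_{k''}=[v_{k'},v_{k''}]$. Since $c_{S_{k'}-t}$ is
an endpoint of $Y^*$, Lemma~\ref{shadow} and \eqref{copy} show that $f^t$ is
given by the same affine map on $Y^*$ as on~$Y$. So the endpoints of $Y^*$ are
as close as we wish to those of~$Y$.

In particular, we can arrange that $u=f^{S_{k'}-t}(z)$ for some $z\in[c,v]$.
Let $m=S_{k'}-t+j'$. Then $f^{m-j}(z)\in U'$. The interval $f^m([c,z])$
contains a point of $U$ and a point close to $\partial V$, and
$f^m([c,v])=f^{j'}(Y^*)$ lies in a small neighborhood of~$V$. This gives
\eqref{denseloops}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}~(d)}

Class (i) is dealt with by Lemma~\ref{ae}. For the other two, fix
$s_0\in(\sqrt2,2)$ with strictly preperiodic critical point. It is well known
that such slopes are dense. Fix also $1<\lambda<s_0$ and a small closed
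interval $P\subseteq(\sqrt2,2)$ about $s_0$, with right endpoint~$s_+$. It
suffices to show that each class meets $P$ in a set of dimension at least
$\log\lambda/\log s_+$. We build kneading maps from freely chosen blocks, which
provide the dimension, and rare insertions, which provide (R1) or (R2).

\medskip\noindent\emph{The blocks.}
The kneading map $Q_0$ of $s_0$ is bounded, by (K1). Fix $r>\max Q_0$. Working
with the slope $s_0$, let $a_\ell$ be the number of strings of weight $\ell$
which begin the code of a point of $(0,d_{Q_0(r)}]$. Covering this interval
according to the first $R$ entries of the code gives
$\sum_{\ell\ge R}a_\ell s_0^{-\ell}\ge d_{Q_0(r)}$ for every $R$, so that
$\limsup a_\ell^{1/\ell}\ge s_0$. By (A3) and (A1), there are therefore an
integer $\Lambda$ and a set $\cW$ of at least $\lambda^\Lambda$ strings $w$,
for each of which $(w,r)$ has weight $\Lambda$ and $(r,w,r)$ is strictly
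admissible for~$Q_0$. The strings $(w,r)$ are the \emph{blocks}. Let $N$ be
their largest entry.

Shrinking $P$, we may assume that $s^{-S_N}|c_{S_N}(s)|\ge\rho>0$ on $P$, where
$S_N$ is computed from~$Q_0$. Fix $e>N$ with $s^{-e}<p(1-2/s^2)$ for all
$s\in P$. Since $\zeta_{e-1}\le s^{-e}$, the inequality in Lemma~\ref{classii}
then holds on~$P$. Finally, choose $k_0$ so large that:
\begin{itemize}
\item $k_0>h((r,w,r))$ for all $w\in\cW$;
\item for each $1\le k\le r$ there is $i\in(k,k_0]$ with $Q_0(i)<k$;
\item every slope whose kneading map agrees with $Q_0$ up to $k_0$ lies in~$P$.
\end{itemize}
The last is possible because the kneading sequence is a strictly monotone
function of the slope.

\medskip\noindent\emph{The construction.}
List as $\sigma_1,\sigma_2,\dots$ all finite strings whose first entry
exceeds~$e$. Let $l_1<l_2<\cdots$ be integers with $l_i\ge h(\sigma_i)$, to be
specified below. Given $\omega=(w_1,w_2,\dots)\in\cW^{\N}$, define the sequence
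$Q(1),Q(2),\dots$ as follows. Begin with $(Q_0(1),\dots,Q_0(k_0),r)$, and
append the blocks $(w_1,r),(w_2,r),\dots$ in turn. Immediately after the
$l_i$th block, if $\sigma_i$ is \emph{eligible}, insert $(\sigma_i,b,r)$, where
$b$ is the position of the last entry of the $h(\sigma_i)$th block. Note that
$Q(b)=r$ and $b>h(\sigma_i)>e$. There are two versions of the construction.
\begin{itemize}
\item For class (ii), a string is eligible if it is admissible and omits~$e$.
\item For class (iii), a string is eligible if it has the form
\[
 \bigl(n,\,Q(Q(n)+1),\dots,Q(Q(n)+R)\bigr)
\]
with $R\ge1$, and its last entry is at most~$N$.
\end{itemize}
In both versions, eligibility is decided by the part of $Q$ already defined.

At every stage, the sequence defined so far satisfies $Q(k)<k$, ends with $r$,
and is strictly admissible. This is true initially because $r>\max Q_0$, and by
(A2) it remains true when a block is appended. Consider an insertion, with
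$\sigma_i=(n,\dots)$. The string $\sigma_i$ is admissible: in the second
version the inequality for $n$ is an equality, and the others are inherited
from~$Q$. By (A1), $(\sigma_i,b)$ is strictly admissible. So are $(r,n)$ and
$(b,r)$, because $Q(Q(r)+1)$ and $Q(Q(b)+1)=Q(r+1)$ are values of $Q_0$. Now
(A2) applies again.

In both versions, for every $n>e$ and arbitrarily large $R$, the string
consisting of $n$ followed by $Q(Q(n)+1),\dots,Q(Q(n)+R)$ is inserted. (Here we
use that $Q$ omits $e$ and takes the value $r$ infinitely often.) In particular
$Q$ is unbounded. For each $k\ge1$ there is $i>k$ with $Q(i)<k$: by the choice
of $k_0$ if $k\le r$, and using the value $r$ otherwise. By
Theorem~\ref{realize}, $Q$ is the kneading map of a slope $s(\omega)\in P$. The
insertions just described give (R1), so its critical orbit is dense.

\medskip\noindent\emph{The class of $s(\omega)$.}
In the first version (R2) holds, by (A3). So $s(\omega)$ is in class~(ii) by
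Lemma~\ref{classii}. In the second version we claim that
\begin{equation}\label{min}
 \min\{Q(k+1),\,Q(Q(k)+1)\}\le N\qquad(k\ge1).
\end{equation}
Since $Q(Q(k)+1)\le Q(k)$, we need only consider the case where $Q(k)$ and
$Q(k+1)$ both exceed~$N$. They are then consecutive entries of an inserted
string $\sigma_i=(n,\dots)$. If they are its first two entries, then
\eqref{min} for $k$ is the same statement as \eqref{min} for $n<k$. Otherwise
$(Q(k),Q(k+1))=(Q(k'),Q(k'+1))$ for some $1\le k'<k$, and it is the same
statement as \eqref{min} for~$k'$. The claim follows by induction.

By \eqref{min} and (K1), $|H_k|=d_k+d_{Q(k)}>\zeta_N$ for all $k\ge1$. There
are thus no solitary points, by Corollary~\ref{nosolitary}, and $s(\omega)$ is
in class~(iii) by Theorem~\ref{main}~(b).

\medskip\noindent\emph{The dimension.}
Fewer than $i$ insertions precede the $h(\sigma_i)$th block, so the entry $b$
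used with $\sigma_i$ is bounded in terms of $i$ alone. Since $S_b\le2^b$, the
total weight of the insertions for $\sigma_1,\dots,\sigma_i$ is at most a
constant $C_i$ which depends neither on $\omega$ nor on the sequence $(l_i)$.
Choose $l_i\ge iC_i$. Then the cutting time at the end of the $l$th block is
$(1+o(1))l\Lambda$, uniformly in~$\omega$.

Suppose that $\omega$ and $\omega'$ first differ in position~$l$. Since the
blocks have equal weights, the kneading maps $Q$ and $Q'$ first differ at an
index $k$ within $w_l$ and $w'_l$, say with $Q(k)<Q'(k)$. Let $n=S_k$ be
computed from~$Q$. By (K2), $c_n(s(\omega))$ and $c_n(s(\omega'))$ have
opposite signs. Since $Q(k+1)\le N$, the first has modulus greater than
$\zeta_N\ge\rho$. The function $c_n$ is Lipschitz on $P$ with constant
$3s_+^n$, and so
\[
 |s(\omega)-s(\omega')|\ge s_+^{-(1+o(1))l\Lambda}.
\]
Give $\cW^\N$ the metric in which $\omega$ and $\omega'$ are at distance
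$\lambda^{-l\Lambda}$, so that it has Hausdorff dimension at least~$1$. We have
shown that $s(\omega)\mapsto\omega$ is well defined and H\"older with every
exponent less than $\log\lambda/\log s_+$. The required bound follows. \qed

\section{Typical in measure}\label{measure}

In this section $s\in(\sqrt2,2]$ is arbitrary, and $c$ may be periodic.

\subsection{Exceptional points}

For an endpoint $a$ of $I$ and integers $0\le j\le n$, let
\[
 Z_n(a,j)=\{z\in I: f^{n-j}([a,z])\ne I\},
\]
an interval containing~$a$. Call $\ux$ \emph{exceptional} if there are $a$ and
$j$ such that $x_n\in Z_n(a,j)$ for infinitely many~$n$.

\begin{lemma}\label{regular}
A point which is not exceptional is globally leaf regular.
\end{lemma}

\begin{proof}
By \cite[Lemma~4.10~(a)]{BCH}, it suffices to find for every $j$ a flat arc
which $\ux$ divides into two subarcs, each having $\pi_j$-image of length
$|I|/2$. Choose $N\ge j$ so that $f^{n-j}([a,x_n])=I$ for both endpoints $a$
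and all $n\ge N$. On each side of $x_N$ there is an interval with endpoint
$x_N$ whose image under $f^{N-j}$ has length $|I|/2$. We show that both can be
pulled back homeomorphically along~$\ux$.

Suppose that one of them has been pulled back to $J\ni x_n$, so that
$f^{n-j}(J)\ne I$. If $x_{n+1}\ge0$, we continue with $g(J)$. If $x_{n+1}<0$,
we can continue along the left branch provided that $J\subseteq[c_3,1]$. If
this failed, $J$ would contain $[c_3,x_n]=f([c_2,x_{n+1}])$, whose image under
$f^{n-j}$ is~$I$.
\end{proof}

\begin{lemma}\label{laps}
For fixed $a$ and $j$, the number of intervals of monotonicity of $f^n$ on
$Z=Z_n(a,j)$ is $2^{o(n)}$.
\end{lemma}

\begin{proof}
The number is at most $2^q$, where $q$ counts the times $i<n$ with
$c\in\Intt f^i(Z)$. If $i<i'$ are consecutive such times, then $c_{i'-i}$ is an
endpoint of $f^{i'}(Z)$. So if $i'\le n-j$, Lemma~\ref{expand}~(a) gives
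\[
 0<|c_{i'-i}|\le|f^{i'}(Z)|\le C|I|\,\gamma^{-(n-j-i')}.
\]
For any $M$, this forces $i'-i>M$ unless $n-i'$ is less than a constant
independent of~$n$. Hence $q=o(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}~(a)}

By Lemma~\ref{regular} it is enough to consider, for fixed $a$ and $j$, the set
$B$ of points which lie in infinitely many of the sets
$B^n=\pi_n^{-1}(Z_n(a,j))$.

By Lemma~\ref{laps}, the coordinate $x_n$ takes $2^{o(n)}$ values on the
intersection of $B^n$ with a fiber. This intersection is therefore covered by
$2^{o(n)}$ sets of diameter at most $2^{-n}|I|$. Since
$\sum_n2^{o(n)-\alpha n}$ converges for every $\alpha>0$, the set $B$ meets the
fiber in a set of dimension zero.

Let $\hat\nu$ be induced by an ergodic measure of entropy $h>0$. The partition
of $\hI$ into $\{x_0\le0\}$ and $\{x_0>0\}$ is generating for~$\hf$. Call an
\emph{$n$-atom} a set obtained by specifying on which side each of
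$x_1,\dots,x_n$ lies. By the Shannon--McMillan--Breiman theorem for $\hf^{-1}$,
the $n$-atom of almost every point has measure at most $\exp(-nh/2)$ for all
large~$n$. By Lemma~\ref{laps}, $B^n$ meets only $2^{o(n)}$ of the $n$-atoms.
The total measure of those which are this small is summable in $n$, and so
$\hat\nu(B)=0$ by the Borel--Cantelli lemma. \qed

\end{document}
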